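\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{Martingales with prescribed terminal values on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the terminal value problem for martingales, with or without jumps, on an arbitrary compact connected manifold. No convexity, curvature, smallness or Markov assumption is made. We need two conditions on the filtration, which hold for Brownian motion and for every L\'evy process with infinite L\'evy measure. Our first result states that, for every smooth connection rule, every random variable $\xi$ is the terminal value of a martingale whose remaining energy is bounded at all stopping times by a constant multiple of the conditional variance of $\xi$. This is optimal up to the constant. Our second result states that the two conditions characterize the filtrations in which arbitrary initial and terminal values can be joined by martingales with bounded energy and controlled jumps. As applications, every random point is reached by the stochastic development of a square-integrable Euclidean martingale, and backward stochastic differential equations on compact manifolds are solvable for all terminal values.
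\end{abstract}

\section{Introduction and main theorems}\label{intro}

Martingales with jumps on a manifold were defined by Picard \cite{Pic91} by means of connection rules, which assign a tangent vector to each jump. They can be produced from Euclidean local martingales by stochastic development through the orthonormal frame bundle. Pontier and Estrade \cite{PE} treated jumps along unique minimal geodesics. Okazaki \cite{Oka21} treated arbitrary geodesic jumps and, on compact manifolds, small jumps given by other connection rules. These constructions run forward in time and give no control of the point where the martingale ends. The theory of harmonic maps asks for exactly this control. A harmonic map, also for a non-local Dirichlet form \cite{Oka23}, sends the underlying Markov process to a martingale whose terminal value is given by the boundary data. This leads to the terminal value problem: is a given random variable $\xi$ the limit of a martingale?

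The known answers rest on convexity or smallness. For continuous martingales, the problem was solved in domains with suitable convexity by Kendall \cite{Ken}, Picard \cite{PicJFA}, Darling \cite{Dar} and Arnaudon \cite{Arn}. Xing and \v{Z}itkovi\'c \cite{XZ} weakened the convexity assumption for Markovian terminal values; see also \cite{HR}. With jumps, the problem was studied under convexity assumptions by Picard \cite{Pic94}, and in nonpositive curvature by Sturm \cite{Stu}. On a compact connected manifold, every convex function is constant. For large data these methods therefore apply only in special cases, such as the circle \cite{Pic89}, where one can pass to a covering space. For a general compact manifold, the closest result we know is due to Chen and Ye \cite{CY}. Given a regular map $h$ from a torus to the manifold and a Brownian motion $B$, they obtain a martingale with terminal value $h(x+B_T)$ for almost every $x$, and for every $x$ if $B$ is one-dimensional. In this article we treat all terminal values, allow jumps, and recover the Euclidean energy estimate up to a constant.

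We now describe the setting. The filtered probability space $(\Omega,\F,\{\F_t\}_{0\le t\le\infty},\Prob)$ satisfies the usual hypotheses, and $\F_\infty=\bigvee_{t<\infty}\F_t$. Stopping times may be infinite, and the value of a process at $\infty$ is its limit. We write $\E_\rho$ and $\Prob_\rho$ for conditioning on $\F_\rho$. Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$, isometrically embedded in $\R^N$. We fix a smooth \emph{connection rule}, that is, a smooth map $\gamma\colon M\times M\to\R^N$ with
\[
\gamma(x,y)\in T_xM,\qquad \gamma(x,x)=0,\qquad d\gamma(x,\cdot)_x=\mathrm{id}_{T_xM}.
\]
The rule associated with fractional harmonic maps is $\gamma(x,y)=\Pi_x(y-x)$, where $\Pi_x$ is the orthogonal projection onto $T_xM$. An $M$-valued c\`adl\`ag semimartingale $X$ is a \emph{$\gamma$-martingale} if its It\^o integrals $\int\phi_-\,\gamma dX$ are local martingales; see Section~\ref{prelim}.

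For a semimartingale $X$ on a stochastic interval $[\sigma,\tau]$ and a stopping time $\rho\in[\sigma,\tau]$, we put
\[
[X]=\sum_{i=1}^N[X^i,X^i],\qquad \En_\rho(X)=\E_\rho\big[[X]_\tau-[X]_\rho\big],\qquad \|X\|_*=\sup_\rho\|\En_\rho(X)\|_\infty^{1/2}.
\]
We call $\En_\rho(X)$ the remaining energy. We also put $\Var_\rho(\xi)=\E_\rho|\xi-\E_\rho\xi|^2$. Up to constant factors, these quantities do not depend on the embedding.

\begin{dfn}
We consider the following two conditions.
\begin{itemize}
\item[\textup{(A)}] For all $0\le s<t<\infty$, there is an event $C_{s,t}\in\F_t$ with $\Prob_s(C_{s,t})=1/2$.
\item[\textup{(B)}] For every predictable time $\zeta>0$ and every $M$-valued $\F_\zeta$-measurable $\eta$, there is an $M$-valued $\F_{\zeta-}$-measurable $b$ with $\E[\gamma(b,\eta)\mid\F_{\zeta-}]=0$.
\end{itemize}
\end{dfn}

Condition (A) holds if there is an $\{\F_t\}$-L\'evy process with a Gaussian part or an infinite L\'evy measure, since its increments have no atoms \cite[Theorem 27.4]{Sato}. Condition (B) holds with $b=\eta$ if the filtration is quasi-left-continuous, as is the natural filtration of any L\'evy process. It holds in every filtration for the rule $\Pi_x(y-x)$: take for $b$ a point of $M$ nearest to $\E[\eta\mid\F_{\zeta-}]$.

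\begin{thm}\label{main}
Assume \textup{(A)} and \textup{(B)}. There is a constant $C=C(M,\gamma)$ such that the following hold for every $M$-valued $\F_\infty$-measurable random variable $\xi$.
\begin{itemize}
\item[(1)] There is a $\gamma$-martingale $X$ on $[0,\infty]$ with $X_\infty=\xi$ such that, for every stopping time $\rho$,
\begin{equation}\label{varineq}
\En_\rho(X)\le C\,\Var_\rho(\xi),\qquad |X_\rho-\E_\rho\xi|\le C\,\Var_\rho(\xi).
\end{equation}
If the filtration is quasi-left-continuous, so is $X$. In particular, $X$ is continuous in a Brownian filtration.
\item[(2)] Every $\gamma$-martingale $X'$ with $X'_\infty=\xi$ satisfies $\Var_\rho(\xi)\le C\,\En_\rho(X')$ for every $\rho$.
\end{itemize}
\end{thm}

In a Euclidean space, the martingale $\E_t\xi$ has remaining energy $\Var_\rho(\xi)$. Thus $X$ obeys the estimate of a conditional expectation, and it minimizes the energy up to a constant factor at all stopping times at once. It also satisfies inequalities of Jensen, Doob and Burkholder--Davis--Gundy type (Corollary~\ref{Hp}). If $\xi$ is $\F_\tau$-measurable, then \eqref{varineq} gives $X=\xi$ from time $\tau$ on. So the theorem applies to $\xi=h(Z_\tau)$, where $Z$ is a stable process, $\tau$ is its exit time from a bounded open set and $h$ is any Borel map into $M$. The martingale is not unique and may depend on the whole past of $Z$. We therefore do not claim that it defines a harmonic map.

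Our second theorem prescribes both ends of the martingale.

\begin{thm}\label{main2}
The following are equivalent.
\begin{itemize}
\item[(1)] Conditions \textup{(A)} and \textup{(B)} hold.
\item[(2)] For every $\ep>0$ there is a constant $C$ with the following property. Let $\sigma\le\tau$ be stopping times. Let $x$ and $y$ be $M$-valued, measurable with respect to $\F_\sigma$ and $\F_\tau$ respectively, and equal on $\{\sigma=\tau\}$. Then there is a $\gamma$-martingale $X$ on $[\sigma,\tau]$ with
\[
X_\sigma=x,\qquad X_\tau=y,\qquad \|X\|_*\le C.
\]
If $\tau$ is predictable and $y$ is $\F_{\tau-}$-measurable, all jumps of $X$ have length at most $\ep$.
\end{itemize}
In this case $C$ depends only on $M$, $\gamma$ and $\ep$, and $X$ can be taken quasi-left-continuous if the filtration is.
\end{thm}

By Theorem~\ref{main2}, martingales with a given terminal value can have arbitrarily large energy. Hence there is no a priori estimate on which a proof of Theorem~\ref{main} could be based, and we use the non-uniqueness instead. While the conditional variance of $\xi$ is small, we solve the problem by a contraction. While it is large, \eqref{varineq} allows us to spend a bounded amount of energy, and Theorem~\ref{main2} joins the pieces. The contraction is a version of Tevzadze's argument for small data \cite{Tev}. The idea of waiting until the terminal value is nearly known and then gambling to reach it goes back to Dudley \cite{Dud}. On the real line this destroys integrability. On a compact manifold, a lost gamble leaves us at a bounded distance from the target.

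We state two applications. The first concerns the development studied in \cite{PE,Oka21}.

\begin{cor}\label{devel}
Assume \textup{(A)}. Let $\ep>0$ and $0<T\le\infty$, and let $\xi$ be $M$-valued and $\F_{T-}$-measurable. There is $C=C(M,\ep)$ such that the following hold.
\begin{itemize}
\item[(1)] For every $\F_0$-measurable orthonormal frame $u_0$, there is an $\R^d$-valued martingale $W$ with $W_0=0$, $|\Delta W|\le\ep$ and $\E|W_T|^2\le C$, whose development from $u_0$ lies above $\xi$ at time $T$.
\item[(2)] Given $o\in M$, one can choose $u_0$ and $W$ so that moreover $\E|W_T|^2\le C\,\E|\xi-o|^2$.
\end{itemize}
\end{cor}

The second concerns backward equations of the type considered in \cite{CY}. Here $I(X)$ is the $\R^N$-valued It\^o integral defined in \eqref{I} below.

\begin{thm}\label{bsde}
Let the filtration be generated by a $k$-dimensional Brownian motion $B$, and let $0<T<\infty$. Let $f(t,\omega,x,z)\in T_xM$ be progressively measurable, where $x\in M$ and $z\in(T_xM)^k$. Suppose that, uniformly in $(t,\omega)$,
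\[
|f(x,z)|\le K(1+|z|),\qquad |f(x,z)-f(x',z')|\le K(1+|z|+|z'|)|x-x'|+K|z-z'|.
\]
Then for every $M$-valued $\F_T$-measurable $\xi$, the equation
\[
dI(X)_t=Z_t\,dB_t-f(t,X_t,Z_t)\,dt,\qquad X_T=\xi,
\]
has a continuous $M$-valued solution with $\|X\|_*<\infty$. Its initial value can be prescribed.
\end{thm}

The article is organized as follows. In Section~\ref{prelim} we write the It\^o integral in the ambient space and solve the problem for small conditional variance. Section~\ref{proofs} contains the proofs of the results above. It ends with two examples, the second of which shows that (A) cannot be dropped from Theorem~\ref{main}. Two elementary computations are collected in Section~\ref{app}.

\section{Preliminaries on stochastic integrals and martingales with small variance}\label{prelim}

Let $\nabla$ be the torsion-free connection induced by $\gamma$. It is determined by
\begin{equation}\label{induced}
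h(y)-h(x)-\langle dh(x),\gamma(x,y)\rangle=\tfrac12\nabla dh(x)(\gamma(x,y),\gamma(x,y))+O(|y-x|^3),\qquad h\in C^\infty(M).
\end{equation}
The It\^o integral $\int\phi_-\,\gamma dX$ of \cite{Pic91} is defined for adapted c\`adl\`ag covector processes $\phi$ above $X$. It is linear in $\phi$, it is associative with respect to real integrands, and
\begin{align*}
h(X)-h(X_0)={}&\int dh(X_-)\,\gamma dX+\frac12\int\nabla dh(X_-)\,d[X,X]^c\\
&+\sum\big\{h(X)-h(X_-)-\langle dh(X_-),\gamma(X_-,X)\rangle\big\}.
\end{align*}
By Lemma~\ref{Gamma}, there is a smooth family $\Gamma(x,y)$ of $\R^N$-valued symmetric bilinear forms on $\R^N$ such that
\begin{equation}\label{taylor}
\gamma(x,y)=y-x+\Gamma(x,y)(y-x,y-x),\qquad x,y\in M.
\end{equation}
For an $M$-valued semimartingale $X$ on $[\sigma,\tau]$, set
\begin{equation}\label{I}
I(X)_t=X_t-X_\sigma+\int_{(\sigma,t]}\Gamma(X_{s-},X_s)\,d[X,X]_s .
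\end{equation}
By \eqref{induced}, $\frac12\nabla dx^i=-\Gamma^i(x,x)$ on $T_xM$, so the $i$-th component of $I(X)$ is $\int dx^i\,\gamma dX$. Consequently, \emph{$X$ is a $\gamma$-martingale if and only if $I(X)$ is a local martingale}. A normal vector restricts to the zero covector. Hence
\begin{equation}\label{normal}
\int\langle n_-,dI(X)\rangle=0
\end{equation}
for every adapted c\`adl\`ag $n$ with $n_t\perp T_{X_t}M$. The jumps of $I(X)$ are $\gamma(X_-,X)$, and $[I(X)]^c=[X]^c$. Thus $d[I(X)]\le C\,d[X]$. In this section, $C$ depends only on $M$ and $\gamma$.

We shall often concatenate $\gamma$-martingales defined on consecutive stochastic intervals. In each case, almost surely only finitely many intervals are nontrivial, and the total expected energy is finite. The result is then a $\gamma$-martingale, because its integral $I$ is an $L^2$-convergent sum of orthogonal martingales.

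We also use Garsia's lemma \cite[Chapter VI]{DM}. If an adapted increasing process $S\ge0$ satisfies $\E_\rho[S_\infty-S_{\rho-}]\le\E_\rho Y$ for all stopping times $\rho$, with $S_{0-}=0$, then $\|S_\infty\|_q\le q\|Y\|_q$ for $q\ge1$.

The next lemma holds in any filtration. It does not require $\eta$ to lie in a small ball, and it allows large jumps.

\begin{lem}\label{small}
There is $\delta_0=\delta_0(M,\gamma)>0$ with the following property. Let $0<\delta\le\delta_0$, let $\sigma\le\tau$ be stopping times, and let $\eta$ be $M$-valued and $\F_\tau$-measurable. Suppose that $\Var_\rho(\eta)\le\delta^2$ for every stopping time $\rho\in[\sigma,\tau]$.
\begin{itemize}
\item[(1)] There is a $\gamma$-martingale $X$ on $[\sigma,\tau]$ with $X_\tau=\eta$ and $\En_\rho(X)\le4\Var_\rho(\eta)$ for all such $\rho$.
\item[(2)] Let $x$ be $M$-valued and $\F_\sigma$-measurable, and let $H\in\F_\tau$. Suppose that
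\[
\E_\sigma|\eta-x|^2\le\delta^2,\qquad \Prob_\sigma(H)\ge\tfrac14,\qquad \eta=x\ \text{on }H.
\]
Then there is a $\gamma$-martingale $X$ on $[\sigma,\tau]$ with $X_\sigma=x$, and with $X_\tau=\eta$ outside $H$.
\end{itemize}
In both cases $\|X\|_*\le1$ and $|X_t-\E_t\eta|\le17\delta$ on $[\sigma,\tau]$, and $X$ is quasi-left-continuous if the filtration is.
\end{lem}

\begin{proof}
Let $\pr\colon\R^N\to\R^N$ be smooth and compactly supported, and equal to the nearest point projection onto $M$ in a neighborhood of $M$. Take $\delta_0\le1/35$ so small that:
\begin{itemize}
\item this neighborhood contains all points within distance $18\delta_0$ of $M$;
\item for each $p\in M$, the map $q\mapsto\Pi_p(q-p)$ is injective on $\{q\in M:|q-p|\le18\delta_0\}$, and its inverse $\psi_p$ is defined and $2$-Lipschitz on the closed ball of radius $8\delta_0$ in $T_pM$;
\item for $p,q\in M$,
\begin{equation}\label{nondeg}
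|\gamma(p,q)|\ge\tfrac12|p-q|\quad\text{if }|p-q|\le36\delta_0.
\end{equation}
\end{itemize}
We shall decrease $\delta_0$ further below.

Let $\mathcal V$ be the Banach space of adapted c\`adl\`ag $\R^N$-valued processes $V$ of finite variation on $[\sigma,\tau]$ with $V_\sigma=0$ and
\[
\|V\|:=\sup_\rho\Big\|\E_\rho\int_{(\rho,\tau]}|dV|\Big\|_\infty<\infty .
\]
For $V\in\mathcal V$ and a bounded $\F_\tau$-measurable $\beta$, put $R[\beta,V]_t=\E_t[\beta+V_\tau]-V_t$. The process $R=R[\beta,V]$ is bounded by $r:=\|\beta\|_\infty+\|V\|$. It\^o's formula for $|R|^2$ and localization give
\begin{equation}\label{linear}
\En_\rho(R)\le\E_\rho|\beta|^2+2r\,\E_\rho\int_{(\rho,\tau]}|dV|,\qquad\text{and so}\quad\|R\|_*\le2r.
\end{equation}

\emph{The contraction.} Let $\|V\|\le\delta$. In case (1), put $\beta(V)=0$. In case (2), put
\[
w=-\frac{\Pi_x\E_\sigma[\eta-x+V_\tau]}{\Prob_\sigma(H)},\qquad \beta(V)=(\psi_x(w)-x)\one_H .
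\]
Then $|w|\le8\delta$, $|\beta(V)|\le16\delta$ and $|\beta(V)-\beta(V')|\le8\|V-V'\|$. The martingale $m_t=\E_t\eta$ satisfies $\|m\|_*\le\delta$ and $\mathrm{dist}(m_t,M)\le\delta$. Set $U=m+R[\beta(V),V]$. Then
\begin{equation}\label{Ubounds}
|U-m|\le17\delta,\qquad\|U\|_*\le35\delta,\qquad U_\tau=\eta+\beta(V)\in M.
\end{equation}
In case (2), the choice of $w$ also gives $\Pi_x(U_\sigma-x)=0$. The process $X=\pr(U)$ is $M$-valued, and we define
\[
\Phi(V)=\int_{(\sigma,\cdot\,]}\Gamma(X_-,X)\,d[X,X].
\]
By Lemma~\ref{bracket}, $\|X\|_*\le C\delta$, so $\|\Phi(V)\|\le C\delta^2$. Let primes refer to a second element $V'$ with $\|V'\|\le\delta$. By \eqref{linear} and Lemma~\ref{bracket},
\[
\sup_t|X_t-X'_t|+\|X-X'\|_*\le C\|V-V'\|.
\]
Since $\Gamma$ is symmetric,
\[
\Phi(V)-\Phi(V')=\int\big(\Gamma(X_-,X)-\Gamma(X'_-,X')\big)\,d[X,X]+\int\Gamma(X'_-,X')\,d[X-X',X+X'].
\]
The Kunita--Watanabe inequality now yields $\|\Phi(V)-\Phi(V')\|\le C\delta\|V-V'\|$. For small $\delta_0$, the map $\Phi$ is therefore a contraction of the ball $\{\|V\|\le\delta\}$. Let $V$ be its fixed point.

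\emph{The fixed point gives a martingale on $M$.} The process $L=U+V$ is a uniformly integrable martingale. The process $n=U-X$ is normal to $M$ at $X$, and $n=L-X_\sigma-I(X)$ because $V=\Phi(V)$. By \eqref{normal},
\[
d|n|^2=2\langle n_-,dL\rangle+d[n].
\]
Thus $|n|^2$ is a bounded submartingale. It vanishes at $\tau$, so $n=0$. Hence $X=U$, and $I(X)=L-L_\sigma$ is a martingale. The common bounds and the assertions on $X_\tau$ follow from \eqref{Ubounds}.

In case (2), we have $|X_\sigma-x|\le18\delta$ and $\Pi_x(X_\sigma-x)=0$, so $X_\sigma=x$. In case (1), \eqref{linear} and $|dV|\le C\,d[X]$ give
\[
\En_\rho(X)\le2\En_\rho(m)+2\En_\rho(R[0,V])\le2\Var_\rho(\eta)+C\delta\,\En_\rho(X).
\]
This proves (1) once $C\delta_0\le1/2$.

Finally, in a quasi-left-continuous filtration, $m$ and $I(X)$ do not jump at predictable times. At such a time, $|X-X_-|\le34\delta$ and $\gamma(X_-,X)=0$. Then $X=X_-$ by \eqref{nondeg}.
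\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Let $D$ be the diameter of $M$ in $\R^N$, and fix a point $o\in M$. Points of $M$ nearest to a given point are always chosen in a Borel way.

\subsection{Proof of Theorem~\ref{main2}}

We start with the case in which $y$ is either known just before it is due, or is due at a time that is hard to predict.

\begin{prop}\label{basic}
Assume \textup{(A)} and let $\ep>0$. There are $a>0$ and $C_1$, depending only on $M$, $\gamma$ and $\ep$, with the following property. Let $\sigma,\tau,x,y$ be as in Theorem~\ref{main2} (2). Suppose that there is a predictable time $\zeta\ge\tau$ such that
\begin{itemize}
\item[(i)] $y$ is $\F_{\zeta-}$-measurable;
\item[(ii)] the compensator $\Lambda$ of the process $t\mapsto\one_{\{\sigma<\tau\le t,\ \tau<\zeta\}}$ satisfies $\Delta\Lambda\le a$.
\end{itemize}
Then there is a $\gamma$-martingale $X$ on $[\sigma,\tau]$ with $X_\sigma=x$, $X_\tau=y$ and $\|X\|_*^2\le C_1$. Its jumps before $\tau$ have length at most $\ep$, and it does not jump at $\tau$ on $\{\tau=\zeta\}$. It is quasi-left-continuous if the filtration is.
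\end{prop}

\begin{proof}
Let $\delta=\min\{\delta_0,\ep/36\}$. Since $M$ is compact and connected, there is an integer $\ell$ such that any two points are joined by a chain of $\ell$ steps in $M$ of length at most $\delta/2$. Using a finite net, we choose these chains in a Borel way. Put $c=4^{-\ell-1}/2$, and take $a>0$ with
\[
a\le\tfrac1{16},\qquad 4aD^2\le\delta^2,\qquad 8a\le c\delta^2 .
\]
Let $v_t$ be the c\`adl\`ag version of $\Var_t(y)$. Then $v_\tau=0$, and $v_{\zeta-}=0$ on $\{\zeta>0\}$ by (i).

We build $X$ forward in time. Suppose that it is defined up to a stopping time $\rho\in[\sigma,\tau]$, and put $p=X_\rho$. We work on $\{\rho<\tau\}$ and do nothing on the complement. Put
\[
\hat\rho=\inf\{t\ge\rho:\Lambda_t-\Lambda_\rho\ge a\}.
\]
Then $\hat\rho>\rho$ and $\Lambda_{\hat\rho}-\Lambda_\rho\le2a$. So if $\bar\rho$ is a stopping time with $\rho\le\bar\rho\le\hat\rho$ and $\bar\rho<\zeta$, then
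\begin{equation}\label{guard}
\Prob_\theta(\theta<\tau\le\bar\rho)\le2a\quad\text{for every stopping time }\theta\ge\rho.
\end{equation}

\emph{Step 1: rounds.} A \emph{round} consists of a stopping time $\rho'\in[\rho,\tau]$, an $M$-valued $\F_{\rho'}$-measurable $\eta$ with $\eta=y$ on $\{\rho'=\tau\}$, and an event $H\in\F_{\rho'}$. We require that $H\subset\{\rho'<\tau,\ \eta=p\}$, that $\Prob_\rho(H)\ge1/4$, and that
\begin{equation}\label{round}
\E_\theta|\eta-p|^2\le\delta^2\ \text{ on }\{\theta<\tau\},\quad\text{for every stopping time }\theta\in[\rho,\rho'].
\end{equation}
On $\{\theta=\tau\}$ we have $\Var_\theta(\eta)=0$. Hence Lemma~\ref{small} (2) extends $X$ to $[\rho,\rho']$. The new piece has $\|\cdot\|_*\le1$, stays within $18\delta$ of $p$ before $\tau$, and ends at $\eta$ outside $H$. In particular it ends at $y$ if $\rho'=\tau$. We use three kinds of rounds.

\emph{Waiting.} Let $\rho'=\bar\rho=\hat\rho\wedge\inf\{t\ge\rho:v_t\le a\}$. Since $v_\tau=v_{\zeta-}=0$, we have $\bar\rho\le\tau$ and $\bar\rho<\zeta$. Put $H=\{\rho'<\tau\}$, and let $\eta=p$ on $H$ and $\eta=y$ elsewhere. By \eqref{guard}, $\Prob_\rho(H)\ge1-2a$, and the left side of \eqref{round} is at most $2aD^2$.

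\emph{Stepping.} Let $q$ be $M$-valued and $\F_\rho$-measurable with $|q-p|\le\delta/2$. Fix a sequence announcing $\zeta$. Let $\bar\rho$ be the minimum of $\hat\rho$ and the first term of this sequence that exceeds $\rho$. Then $\rho<\bar\rho<\zeta$. Choose $\F_\rho$-measurable rational numbers $s,t$ with $\rho\le s<t$ and $\Prob_\rho(t\le\bar\rho)\ge7/8$. With the event $C_{s,t}$ of (A), set
\[
G=C_{s,t}\cap\{t\le\bar\rho<\tau\},\qquad H=\{\bar\rho<\tau\}\setminus G .
\]
These events belong to $\F_{\bar\rho\wedge\tau}$. By \eqref{guard}, each has $\Prob_\rho$-probability at least $\frac12-\frac18-2a\ge\frac14$. Let $\rho'=\bar\rho\wedge\tau$, and let $\eta$ equal $q$ on $G$, $p$ on $H$ and $y$ elsewhere. The left side of \eqref{round} is at most $\delta^2/4+2aD^2\le\delta^2$.

\emph{Finishing.} Take $\bar\rho$, $G$ and $H$ as in a stepping round. Let $\rho'=\bar\rho\wedge\tau$ outside $G$, and
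\[
\rho'=\tau\wedge\inf\{t\ge\bar\rho:\E_t|y-p|^2>\delta^2/4\}\quad\text{on }G.
\]
Let $\eta=y$ on $\{\rho'=\tau\}$ and $\eta=p$ elsewhere. On $\{\bar\rho\le\theta<\rho'\}$ we have $\E_\theta|\eta-p|^2\le\E_\theta|y-p|^2\le\delta^2/4$. On $\{\theta=\rho'<\tau\}$ the left side of \eqref{round} is zero. On $\{\theta<\bar\rho\wedge\tau\}$, conditioning at $\bar\rho\wedge\tau$ and using \eqref{guard} bounds it by $\delta^2/4+2aD^2$. So \eqref{round} holds.

\emph{Step 2: attempts.} An \emph{attempt} starting at $\rho$ begins with a waiting round, which ends at a time $\rho_0$. If $\rho_0=\tau$ or $v_{\rho_0}>a$, the attempt ends there. Otherwise, let $z$ be a point of $M$ nearest to $\E_{\rho_0}y$, and let $X_{\rho_0}=q_0,q_1,\dots,q_\ell=z$ be the chosen chain. We play stepping rounds towards $q_1,\dots,q_\ell$ in turn, and then one finishing round with $p=z$. We end the attempt as soon as one of these rounds ends outside its event $G$, and in any case after the finishing round. Let $\rho^+$ be the time at which the attempt ends. We claim that
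\begin{equation}\label{success}
\Prob_\rho(\rho^+=\tau)\ge c_1:=(c^{-1}+a^{-1})^{-1}\quad\text{on }\{\rho<\tau\}.
\end{equation}

Consider first the event $\{\rho_0<\tau,\ v_{\rho_0}\le a\}$. Given $\F_{\rho_0}$, all $\ell+1$ events $G$ occur with probability at least $4^{-\ell-1}=2c$. Moreover,
\[
\E_{\rho_0}|y-z|^2=v_{\rho_0}+\mathrm{dist}(\E_{\rho_0}y,M)^2\le2a .
\]
By the maximal inequality, $\sup_{t\ge\rho_0}\E_t|y-z|^2$ exceeds $\delta^2/4$ with conditional probability at most $8a/\delta^2\le c$. If all events $G$ occur and this supremum does not exceed $\delta^2/4$, the finishing round ends at $\tau$. Including the trivial case $\rho_0=\tau$, we obtain
\[
c\,\Prob_\rho(v_{\rho_0}\le a)\le\Prob_\rho(\rho^+=\tau).
\]
On $\{v_{\rho_0}>a\}$ we have $\rho_0=\hat\rho<\infty$. Therefore
\[
a\,\Prob_\rho(v_{\rho_0}>a)\le\E_\rho[\Lambda_{\rho_0}-\Lambda_\rho]\le\Prob_\rho(\rho_0=\tau)\le\Prob_\rho(\rho^+=\tau).
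\]
These two inequalities prove \eqref{success}.

\emph{Step 3: conclusion.} Start from $x$ at $T_0=\sigma$, and repeat attempts, with $T_{j+1}=T_j^+$. By \eqref{success}, for every stopping time $\theta\in[\sigma,\tau]$,
\[
\sum_j\Prob_\theta(\theta\le T_j<\tau)\le c_1^{-1}\sum_j\Prob_\theta(\theta\le T_j<\tau=T_{j+1})\le c_1^{-1}.
\]
So almost surely $T_j=\tau$ for some $j$, and $X_\tau=y$. Each attempt has at most $\ell+2$ rounds, and at most one attempt is in progress at time $\theta$. Hence
\[
\En_\theta(X)\le C_1:=(\ell+2)(1+c_1^{-1}).
\]
The jumps before $\tau$ have length at most $36\delta\le\ep$. Quasi-left-continuity is inherited from Lemma~\ref{small}.

On $\{\sigma<\tau=\zeta\}$, the last round is a finishing round whose event $G$ occurs. By (i), $|y-p|^2=\lim_{t\uparrow\zeta}\E_t|y-p|^2\le\delta^2/4$ in this round, so $|y-X_{\zeta-}|\le19\delta$. The jump of the martingale $I(X)$ at the predictable time $\zeta$ is $\gamma(X_{\zeta-},y)\one_{\{\sigma<\tau=\zeta\}}$. It is $\F_{\zeta-}$-measurable, and hence zero. By \eqref{nondeg}, $X_{\zeta-}=y$ on this event.
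\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}, (1) $\Rightarrow$ (2)]
If $\tau$ is predictable and $y$ is $\F_{\tau-}$-measurable, we apply Proposition~\ref{basic} with $\zeta=\tau$ and $\Lambda=0$.

In general, let $\tilde\Lambda$ be the compensator of $t\mapsto\one_{\{\sigma<\tau\le t\}}$ on $[0,\infty)$. Put
\[
\zeta_0=\sigma,\qquad\zeta_{j+1}=\inf\{t>\zeta_j:\Delta\tilde\Lambda_t>a\}.
\]
The times $\zeta_1,\zeta_2,\dots$ are predictable, and almost surely only finitely many of them are finite. Suppose that $X$ is defined up to $\zeta_j\wedge\tau$, with value $y$ on $\{\tau\le\zeta_j\}$. Write $\zeta=\zeta_{j+1}$, and let $\eta=y$ on $\{\tau\le\zeta\}$ and $\eta=o$ elsewhere. Take $b$ from (B). On the event $\{\tau<\zeta\}\cup\{\zeta=\infty\}\in\F_{\zeta-}$, the variable $\eta$ is $\F_{\zeta-}$-measurable, and we take $b=\eta$ there. Then $b$ is also $\F_{\zeta\wedge\tau}$-measurable. In a quasi-left-continuous filtration we take $b=\eta$ everywhere.

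Proposition~\ref{basic} applies on $[\zeta_j\wedge\tau,\zeta\wedge\tau]$ with terminal value $b$. Indeed, the compensator in (ii) is $\int\one_{(\zeta_j,\zeta)}\,d\tilde\Lambda$, whose jumps are at most $a$. The resulting martingale satisfies $X_{\zeta-}=b$ on $\{\zeta_j<\zeta\le\tau\}$. On this event we replace its value at $\zeta$ by $\eta$. This adds $\gamma(b,\eta)\one_{[\zeta,\infty]}$ to $I(X)$, which is a martingale by (B). So $X$ is extended as a $\gamma$-martingale up to $\zeta\wedge\tau$, with value $y$ on $\{\tau\le\zeta\}$. The new piece has $\|\cdot\|_*^2\le C_1+D^2$.

For a stopping time $\theta\in[\sigma,\tau]$, the conditional expectation of the number of $j$ with $\theta<\zeta_j<\infty$ is at most $a^{-1}\E_\theta[\tilde\Lambda_\infty-\tilde\Lambda_\theta]\le a^{-1}$. Hence $\|X\|_*^2\le(C_1+D^2)(1+a^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}, (2) $\Rightarrow$ (1)]
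For (B), join $o$ to $\eta$ on $[0,\zeta]$ and put $b=X_{\zeta-}$. Then $\gamma(b,\eta)$ is the jump of a square-integrable martingale at a predictable time, so its conditional mean is zero.

For (A), fix $s=t_0<t_1<\dots<t$ and two distinct points $x,y\in M$. Let $X^j$ join $x$ to $y$ on $[t_j,t_{j+1}]$, with jumps of length at most $\delta_0$, and put $J_j=I(X^j)_{t_{j+1}}$. Then $\E_{t_j}J_j=0$. By \eqref{I} and \eqref{nondeg},
\[
|y-x|\le C\,\En_{t_j}(X^j)\le4C\,\E_{t_j}|J_j|^2 .
\]
Garsia's lemma, applied conditionally on $\F_{t_j}$, and the Burkholder--Davis--Gundy inequality bound $\E_{t_j}|J_j|^4$ by a constant independent of $j$.

Let a centered random vector $J$ have an atom $w$ of mass $1-\alpha\ge1/2$. Then $|w|^4\le2\E|J|^4$, and
\[
\E|J|^2\le\E|J-w|^2\le\big(\alpha\,\E|J-w|^4\big)^{1/2}\le\big(24\,\alpha\,\E|J|^4\big)^{1/2}.
\]
So there is $\alpha_0>0$, independent of $j$, such that all atoms of the conditional law of $J_j$ given $\F_{t_j}$ have mass at most $1-\alpha_0$. By successive conditioning, the conditional law of the sequence $(J_j)_{j\ge0}$ given $\F_s$ has no atoms. Let $\Theta$ be the image of this sequence under a Borel injection into $\R$, and let $F$ be its conditional distribution function given $\F_s$. Since $F$ is continuous, we can take $C_{s,t}=\{F(\Theta)\le1/2\}$.
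\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
Put $m_t=\E_t\xi$ and $v_t=\Var_t(\xi)$. Then $v$ is a nonnegative c\`adl\`ag supermartingale tending to $0$. Let $\lambda=\delta_0^2/4$ and $\tau_0=0$. For $j\ge1$, define
\[
\sigma_j=\inf\{t\ge\tau_{j-1}:v_t\le\lambda\},\qquad\tau_j=\inf\{t\ge\sigma_j:v_t\ge2\lambda\}.
\]
Almost surely $\tau_j=\infty$ for some $j$. Let $\eta_j$ be a point of $M$ nearest to $m_{\tau_j}$. Then $|\eta_j-m_{\tau_j}|^2\le v_{\tau_j}$, and $\eta_j=\xi$ on $\{\tau_j=\infty\}$. For a stopping time $\rho\in[\sigma_j,\tau_j]$,
\[
\Var_\rho(\eta_j)\le\E_\rho|\eta_j-m_\rho|^2\le2\E_\rho v_{\tau_j}+2\E_\rho|m_{\tau_j}-m_\rho|^2=2v_\rho .
\]
The right side is at most $\delta_0^2$ on $\{\rho<\tau_j\}$, and the left side vanishes on $\{\rho=\tau_j\}$. By Lemma~\ref{small} (1), there is a $\gamma$-martingale $X^j$ on $[\sigma_j,\tau_j]$ with
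\[
X^j_{\tau_j}=\eta_j,\qquad\En_\rho(X^j)\le8v_\rho .
\]

Let $\eta_0=X^1_0$ on $\{\sigma_1=0\}$ and $\eta_0=o$ elsewhere. For $j\ge2$, the equality $\tau_{j-1}=\sigma_j$ forces both times to be infinite. Thus $\eta_{j-1}=X^j_{\sigma_j}$ on $\{\tau_{j-1}=\sigma_j\}$ for every $j\ge1$. By Theorem~\ref{main2} with $\ep=1$, we can join $\eta_{j-1}$ to $X^j_{\sigma_j}$ on $[\tau_{j-1},\sigma_j]$ by a $\gamma$-martingale with $\|\cdot\|_*^2\le C_2(M,\gamma)$. Let $X$ be the concatenation of all these pieces. It ends at $\xi$, and it is quasi-left-continuous if the filtration is.

Fix a stopping time $\rho$, and let $\nu$ be the number of $j$ with $\rho<\tau_j<\infty$. The maximal inequality for $v$ gives
\[
\Prob_\rho(\nu\ge1)\le\frac{v_\rho}{2\lambda},\qquad\Prob_{\sigma_j}(\tau_j<\infty)\le\frac12 .
\]
Hence $\E_\rho\nu\le v_\rho/\lambda$. Each $j$ counted by $\nu$ starts an interval $[\tau_j,\tau_{j+1}]$, whose energy given $\F_{\tau_j}$ is at most $C_2+8\lambda$. It remains to consider the interval $[\tau_{j-1},\tau_j)$ that contains $\rho$. If $\rho\ge\sigma_j$, its remaining energy is at most $8v_\rho$. If $\rho<\sigma_j$, its remaining energy is at most $C_2+8\lambda$, and in this case $v_\rho>\lambda$. Altogether,
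\[
\En_\rho(X)\le\frac{2(C_2+8\lambda)}{\lambda}\,v_\rho .
\]
In particular $X$ is a $\gamma$-martingale and $I(X)$ is square-integrable. Taking conditional expectations in \eqref{I}, we get $|\E_\rho\xi-X_\rho|\le C\,\En_\rho(X)$. This completes the proof of \eqref{varineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
For $t<\infty$, \eqref{I} gives $X'_{t\vee\rho}-X'_\rho=J-Q$. Here $J$ is the increment of $I(X')$, and $|Q|\le C([X']_\infty-[X']_\rho)$. Since $|J-Q|\le D$, by treating the cases $|Q|\le1$ and $|Q|>1$ separately we find
\[
|X'_{t\vee\rho}-X'_\rho|^2\le2|J|^2+(2+D^2)|Q| .
\]
As $I(X')$ is a local martingale, $\E_\rho|J|^2\le C\,\En_\rho(X')$. Letting $t\to\infty$, we obtain
\[
\Var_\rho(\xi)\le\E_\rho|\xi-X'_\rho|^2\le C\,\En_\rho(X').\qedhere
\]
\end{proof}

\begin{cor}\label{Hp}
For every $o\in M$, the martingale of Theorem~\ref{main} (1) satisfies
\begin{gather*}
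|X_t-o|\le C\,\E_t|\xi-o|,\\
\big\|\sup_t|X_t-o|\big\|_p\le C_p\|\xi-o\|_p\quad(1<p<\infty),\\
\big\|([X]_\infty-[X]_0)^{1/2}\big\|_p\le C_p\|\xi-o\|_p\quad(2\le p<\infty).
\end{gather*}
\end{cor}

\begin{proof}
The first inequality follows from \eqref{varineq} and $\Var_t(\xi)\le\E_t|\xi-o|^2\le D\,\E_t|\xi-o|$. Doob's inequality gives the second. For the third, apply Garsia's lemma to $S=[X]-[X]_0$ with $Y=C|\xi-o|^2+4\sup_t|X_t-o|^2$.
\end{proof}

\subsection{Proofs of Corollary~\ref{devel} and Theorem~\ref{bsde}}

\begin{proof}[Proof of Corollary~\ref{devel}]
Choose a smooth connection rule with $\gamma(x,y)=\exp_x^{-1}y$ near the diagonal. Let $X$ be a $\gamma$-martingale whose jumps lie in this neighborhood, and let $u_0$ be an $\F_0$-measurable frame above $X_0$. By \cite[Theorem 1.3]{Oka21}, or by \cite{PE}, $X$ has a horizontal lift $U$ from $u_0$, and $U$ is the development of $W=\int U_-^{-1}\,\gamma dX$. This $W$ is a local martingale with $|\Delta W|=|\gamma(X_-,X)|$ and $d[W]\le C\,d[X]$. So it suffices to construct $X$ with small jumps and the corresponding energy bound.

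For (1), apply Proposition~\ref{basic} with $\sigma=0$ and $\tau=\zeta=T$. For (2), fix a small $\delta\le\delta_0$ and put
\[
\kappa=T\wedge\inf\{t:\E_t|\xi-o|^2>\delta^2\}.
\]
Let $\eta=\xi$ on $\{\kappa=T\}$ and $\eta=o$ elsewhere. Since $\xi$ is $\F_{T-}$-measurable, $|\eta-o|\le\min\{\delta,|\xi-o|\}$. Lemma~\ref{small} (1) gives a $\gamma$-martingale on $[0,\kappa]$ that ends at $\eta$, stays within $18\delta$ of $o$, and has expected energy at most $4\E|\xi-o|^2$. Continue it to $\xi$ on $[\kappa,T]$ by Proposition~\ref{basic}. The additional expected energy is at most $C_1\Prob(\kappa<T)\le C_1\delta^{-2}\E|\xi-o|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bsde}]
We first extend Lemma~\ref{small} (2) to the equation with drift, on intervals with $\tau-\sigma\le a$. Restrict $\mathcal V$ to continuous processes. The martingale part of $X=\pr(U)$ is $\int Z\,dB$ with $Z\in(T_XM)^k$. Thus $d[X]=|Z|^2dt$ and $d[X-X']=|Z-Z'|^2dt$. Add $\int f(t,X,Z)\,dt$ to $\Phi(V)$. By the Cauchy--Schwarz inequality, this increases the norm of $\Phi(V)$ and the Lipschitz constant of $\Phi$ by at most $CK\sqrt a$, for $a\le1$. Fix $\delta$ small, and then $a$ small. The new map is again a contraction of $\{\|V\|\le\delta\}$. Since $f$ is tangent, $\langle n,f\rangle=0$, so the proof that $n=0$ is unchanged. Hence $I(X)+\int f\,dt$ is a martingale, and $X$ has the boundary values and bounds stated in the lemma.

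Now follow the proof of Proposition~\ref{basic} with $\sigma=0$, $\tau=\zeta=T$ and $y=\xi$. The probability in \eqref{guard} is zero, and we take $\hat\rho=\rho+a$. In the waiting rounds and in the definition of an attempt, replace the condition $v_t\le a$ by the condition that $v_t\le a$ and $t\ge T-a$. Then every round lasts at most $a$, so the extended lemma applies. An attempt that ends after its waiting round advances time by $a$, so there are at most $T/a$ such attempts. Every other attempt reaches $T$ with conditional probability at least $c$. The energy bound follows as in Step 3.
\end{proof}

\begin{ex}\label{sphere}
Let $M=\mathbb S^d$ with $\gamma(x,y)=\Pi_x(y-x)$, in a Brownian filtration. Let $x$ and $y$ be fixed points at geodesic distance $\vartheta\in(0,\pi]$. The least expected energy of a continuous martingale joining them on $[0,1]$ is $\vartheta(2\pi-\vartheta)$. To attain it, compose a unit speed great circle from $x$ through $y$ with a bounded real martingale that starts at $0$ and ends in $\{\vartheta,\vartheta-2\pi\}$. For the lower bound, note that the squared geodesic distance from $-y$ has Hessian at most twice the metric on $\mathbb S^d\setminus\{y\}$. It\^o's formula up to the hitting time of $y$ shows that the expected energy is at least $\pi^2-(\pi-\vartheta)^2$. The cost of joining two points is thus of first order in their distance. This is why the proof of Theorem~\ref{main} uses Theorem~\ref{main2} only while the conditional variance is large.
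\end{ex}

\begin{ex}\label{poisson}
Let $M$ and $\gamma$ be arbitrary. Let the filtration be generated by a Poisson random measure $\mu$ on $(0,1]$ with intensity $dt/t$, and put $\tilde\mu(dt)=\mu(dt)-dt/t$. This filtration is quasi-left-continuous, so (B) holds, but (A) fails. Fix distinct $p,q\in M$. Let $F(t)=p$ if the integer part of $\log(1/t)$ is even, and $F(t)=q$ otherwise. Define $Y$ on $(0,1]$ by $Y_t=F(t)$ at the atoms of $\mu$, and by $\dot Y_t=-\gamma(Y_t,F(t))/t$ between them. Then $dI(Y)=\gamma(Y_-,F)\,d\tilde\mu$, so $Y$ is a $\gamma$-martingale on each $[s,1]$ with $s>0$. It takes both values $p$ and $q$ arbitrarily close to time $0$.

Suppose that $X$ is a quasi-left-continuous $\gamma$-martingale with terminal value $Y_1$. It jumps only at the atoms of $\mu$, by a bounded predictable amount $J$, and it is constant after time $1$. All local martingales of this filtration are purely discontinuous. So $dI(X)=\gamma(X_-,X_-+J)\,d\tilde\mu$, that is,
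\[
dX=J\,d\tilde\mu+\big(J-\gamma(X_-,X_-+J)\big)\frac{dt}{t}.
\]
On $[s,1]$ this is a backward equation with a Lipschitz generator, and $Y$ solves it too. Such an equation has only one square-integrable solution \cite{BBP}. Hence $X=Y$ on $(0,1]$, which contradicts the right-continuity of $X$ at $0$. Thus Theorem~\ref{main} (1) fails without (A), for every $M$ and $\gamma$.
\end{ex}

\section{Appendix: Connection rules and quadratic variations in the ambient space}\label{app}

We prove the two facts used in Section~\ref{prelim}.

\begin{lem}\label{Gamma}
There is a smooth family $\Gamma$ satisfying \eqref{taylor}.
\end{lem}

\begin{proof}
Let $\pr$ be the nearest point projection on a tubular neighborhood of $M$. Let $\chi$ be a smooth function with compact support in this neighborhood, equal to $1$ near $M$. The map
\[
F(x,z)=\chi(z)\big\{\gamma(x,\pr(z))-\pr(z)+x\big\}
\]
is smooth on $M\times\R^N$. By the definition of a connection rule, $F$ and $\partial_zF$ vanish at $z=x$. Taylor's formula gives \eqref{taylor} with
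\[
\Gamma(x,y)=\int_0^1(1-s)\,\partial_z^2F\big(x,x+s(y-x)\big)\,ds .\qedhere
\]
\end{proof}

\begin{lem}\label{bracket}
Let $F\colon\R^N\to\R^N$ be smooth with bounded first and second derivatives. Let $U$ and $U'$ be semimartingales with $|U-U'|\le r$. Then, with $C=C(F)$,
\[
d[F(U)]\le C\,d[U],\qquad d[F(U)-F(U')]\le C\big(d[U-U']+r^2\,d[U']\big).
\]
\end{lem}

\begin{proof}
Put $P=\int_0^1DF(U_-+s\Delta U)\,ds$, and define $P'$ from $U'$ in the same way. Then $|P|\le C$ and $|P-P'|\le Cr$. The jumps satisfy
\[
\Delta F(U)=P\,\Delta U,\qquad\Delta\big(F(U)-F(U')\big)=P\,\Delta(U-U')+(P-P')\,\Delta U'.
\]
By It\^o's formula, the continuous martingale parts satisfy the same identities in differential form, with $DF(U_-)$ and $DF(U'_-)$ in place of $P$ and $P'$. Both inequalities follow.
\end{proof}

\end{document}
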